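\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gu}{\mathfrak{u}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xhy}{\mathcal{X}_{hy}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Asymptotic stability of transonic dark solitons for general nonlinear Schr\"odinger equations by a single virial estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
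J.~Berthoumieu proved in~\cite{Ber} that the travelling waves of the one-dimensional defocusing Schr\"odinger equation with a general nonlinearity are asymptotically stable in the energy space when their speed is close to the speed of sound. We give a short proof of this theorem, which needs only three derivatives of the nonlinearity. We show that one bounded weighted momentum of the perturbation increases at a rate which controls its local energy. The weight is a saturated hyperbolic sine. With this choice, the required positivity comes down to a few lines on Fourier sine series. The proof uses no limit solution, Liouville theorem, smoothing estimate or dual variable.
\end{abstract}

\section{Introduction}

We study the equation
\begin{equation}\label{NLS}\tag{$NLS$}
i\partial_t\psi+\partial_x^2\psi+\psi f(|\psi|^2)=0,\qquad (t,x)\in\R\times\R,
\end{equation}
for solutions whose modulus tends to $1$ as $|x|\to\infty$. The real function $f\in C^3(\R_+)$ satisfies $f(1)=0$ and $f'(1)<0$. The model case is the Gross--Pitaevskii equation, $f(\rho)=1-\rho$, which describes Bose--Einstein condensates and dark pulses in optical fibres. We set
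\[
F(\rho)=\int_\rho^1 f(r)\,dr,\qquad c_s=\sqrt{-2f'(1)}.
\]
The number $c_s$ is the speed of sound. The energy $E(\psi)=\frac12\int_\R\big(|\partial_x\psi|^2+F(|\psi|^2)\big)$ is defined on
\[
\X=\big\{\psi\in H^1_{\rm loc}(\R)\ :\ \psi'\in L^2(\R),\ F(|\psi|^2)\in L^1(\R)\big\},
\]
which carries the distance
\[
d(\psi_1,\psi_2)=\|\psi_1-\psi_2\|_{L^\infty([-1,1])}+\big\||\psi_1|^2-|\psi_2|^2\big\|_{L^2}+\|\psi_1'-\psi_2'\|_{L^2}.
\]
Our standing hypotheses are those of~\cite{Ber}.
\begin{itemize}
\item[(H0)] For some $\alpha_1\geq1$ and $C_0>0$, $|f''(\rho)|\leq C_0\rho^{\alpha_1-3}$ when $\rho\geq1$. If $\alpha_1>\frac32$, there is also $\alpha_2\in[\alpha_1-\frac12,\alpha_1]$ with $F(\rho)\geq C_0\rho^{\alpha_2}$ when $\rho\geq2$.
\item[(H1)] $F(\rho)\geq\frac{c_s^2}{4}(1-\rho)^2$ for every $\rho$.
\item[(H2)] For some $C_1\geq0$ and $q_*\geq2$, $F(\rho)\leq C_1|1-\rho|^{q_*}$ when $\rho\geq2$.
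\item[(H3)] $k:=2f''(1)+6f'(1)<0$.
\end{itemize}
The Cauchy problem was solved by C.~Gallo.

\begin{thm}[\cite{Gallo}]\label{thm:cauchy}
For each $\psi_0\in\X$, equation~\eqref{NLS} has a unique solution $\psi\in\psi_0+C^0(\R,H^1(\R))$ with $\psi(0)=\psi_0$.
\end{thm}

A function $\psi\in\X$ without zeros can be written $\psi=\sqrt\rho\,e^{i\varphi}$. Its hydrodynamic variables and its momentum are
\[
Q=(\eta,v)=(1-\rho,-\partial_x\varphi),\qquad p(Q)=\frac12\int_\R\eta v,
\]
and $Q$ belongs to $\Xhy=H^1(\R)\times L^2(\R)$. A travelling wave of speed $c$ is a solution of the form $\gu_c(x-ct)$. Near the speed of sound these waves form a branch, constructed by D.~Chiron~\cite{Chi12}. We use it in the form given in~\cite{BerOrb}.

\begin{thm}[\cite{Chi12,BerOrb}]\label{thm:branch}
There is $c_0\in(0,c_s)$ such that, for $c\in(c_0,c_s)$, equation~\eqref{NLS} has a non-constant travelling wave $\gu_c\in\X$, unique up to translation and phase. It has no zeros, and can be normalized as
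\[
\gu_c(x)=\sqrt{\rho_c(x)}\,e^{-i\int_0^xv_c},\qquad \rho_c=1-\eta_c,
\]
with $Q_c=(\eta_c,v_c)$ even. The map $c\mapsto Q_c$ is $C^2$ with values in $H^3(\R)\times H^2(\R)$, and $\frac{d}{dc}p(Q_c)<0$.
\end{thm}

The profile satisfies the classical relations (see~\cite{Chi12})
\begin{equation}\label{eq:profile}
v_c=\frac{c\eta_c}{2\rho_c},\qquad(\eta_c')^2=W_c(\eta_c),\qquad\eta_c''=\frac12W_c'(\eta_c),
\end{equation}
where $W_c(s)=4(1-s)F(1-s)-c^2s^2$. Our purpose is to give a short proof of the following result.

\begin{thm}\label{thm:main}
Assume $f\in C^3(\R_+)$ and {\rm(H0)--(H3)}. There is $c_1\in(c_0,c_s)$ such that, for every $c^*\in(c_1,c_s)$, one can find $\delta_*>0$ with the following property. If $\psi_0\in\X$ and $d(\psi_0,\gu_{c^*})\leq\delta_*$, then the solution $\psi$ is global, and there are $c_\infty\in(c_1,c_s)$ and $b,\theta\in C^1(\R_+,\R)$ such that $\Psi(t)=e^{-i\theta(t)}\psi(t,\cdot+b(t))$ satisfies, as $t\to+\infty$,
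\begin{gather*}
\Psi(t)\to\gu_{c_\infty}\quad\text{in }L^\infty_{\rm loc}(\R),\\
\partial_x\Psi(t)\rightharpoonup\gu_{c_\infty}'\quad\text{and}\quad1-|\Psi(t)|^2\rightharpoonup1-|\gu_{c_\infty}|^2\quad\text{in }L^2(\R).
\end{gather*}
Moreover $\dot b(t)\to c_\infty$ and $\dot\theta(t)\to0$.
\end{thm}

This is Theorem~1.3 of Berthoumieu~\cite{Ber}, whose proof requires at least thirteen derivatives of $f$. That proof follows the work of B\'ethuel, Gravejat and Smets~\cite{BGS} on the Gross--Pitaevskii equation, and goes back to Martel and Merle~\cite{MM01}. A limit solution is extracted by weak continuity of the flow. It is shown to be localized by a monotonicity formula, and regular by a smoothing estimate. A Liouville theorem then identifies it with a travelling wave. This last step combines two virial identities for Martel's dual variable~\cite{Mar}, which involves two derivatives of the perturbation.

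Two later works concern the Gross--Pitaevskii case. Kowalczyk and Martel~\cite{KM} simplified the Liouville theorem by factorizing the linearized operator. Holmer and Malik~\cite{HM} removed the limit solution, following the scheme of Kowalczyk, Martel and Mu\~noz~\cite{KMM}. They couple a virial estimate for the perturbation with a second one for a truncated and regularized dual variable, and they prove the coercivity of the latter with a polynomial certificate. Their theorem covers all non-zero speeds and gives strong local convergence, for the cubic equation.

Here we show that, near the speed of sound and for a general $f$, a virial estimate for the perturbation itself is enough. Its weight can be chosen so that the derivative of the functional is already coercive, and so that this can be checked by hand. The whole argument then takes place in the energy space.

\begin{rem}
Deducing asymptotic stability from one localized virial estimate is the strategy of Martel and Merle~\cite{MM05} for Korteweg--de Vries (KdV) equations. For dark solitons the closest work is~\cite{HM}, which also obtains the convergence of the speed from a space-time bound. The KdV limit of~\eqref{NLS} is classical (see~\cite{CR}), and it is a known idea to derive the linear properties of small solitary waves from such a limit (see~\cite{MW}). Exponential weights for the KdV soliton go back to Pego and Weinstein~\cite{PW}. To our knowledge, the new points are the weight~\eqref{eq:weight}, the elementary Lemma~\ref{lem:kdv}, and the resulting coercivity without a dual variable.
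\end{rem}

\begin{rem}
We quote three published results: the Cauchy theory, the existence of the branch, and its orbital stability (Theorems~\ref{thm:cauchy}, \ref{thm:branch} and~\ref{thm:orbital}). All three are also taken as known in~\cite{Ber}. We use no statement proved in~\cite{Ber} or~\cite{HM}, and no stability or spectral result for the KdV equation.
\end{rem}

\subsection{The hydrodynamic setting}

We write $Z=(Z_\eta,Z_v)$ for pairs of real functions. Primes on functions of the space variable are space derivatives, and dots are time derivatives. We denote by $\langle\cdot,\cdot\rangle$ the $L^2$ product, extended by duality, and we polarize the momentum by setting
\[
[Y,Z]=\int_\R\big(Y_\eta Z_v+Y_vZ_\eta\big),\qquad\text{so that }p(Q)=\tfrac14[Q,Q].
\]
In hydrodynamic variables, \eqref{NLS} becomes $\partial_t\eta=-\partial_xG_v(Q)$, $\partial_tv=-\partial_xG_\eta(Q)$, where
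\[
G_\eta(Q)=f(\rho)-v^2+\frac{(\eta')^2}{4\rho^2}-\Big(\frac{\eta'}{2\rho}\Big)',\qquad G_v(Q)=2\rho v .
\]
The flux of the density $\eta v$ is
\begin{align*}
\Pi(Q)&=\eta\,G_\eta(Q)+\rho v^2-F(\rho)+\frac{(\eta')^2}{4\rho}\\
&=(1-2\eta)v^2+\eta f(\rho)-F(\rho)+\frac{(1+2\rho)(\eta')^2}{4\rho^2}-\Big(\frac{\eta\eta'}{2\rho}\Big)'.
\end{align*}
Indeed, for $Q$ of class $C^3$, differentiating the first expression gives
\begin{equation}\label{eq:algebra}
\Pi(Q)'=Q\cdot G(Q)'.
\end{equation}
These local conservation laws are well known (see~\cite{BGS,BerOrb}). We check in Appendix~\ref{app:hydro} that they hold at energy regularity, in the following form.

\begin{lem}\label{lem:laws}
Suppose that the solution $\psi=\sqrt\rho\,e^{i\varphi}$ has no zeros for $t\geq0$, with $\varphi$ chosen continuous. Then $Q\in C^0(\R_+,\Xhy)$. For $Z\in H^2\times H^1$, $\chi\in C^2_b(\R)$ and $\zeta\in C_c^\infty(\R)$,
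\[
\frac{d}{dt}[Q,Z]=\langle G(Q),Z'\rangle,\qquad\frac d{dt}\int_\R\chi\eta v=\langle\Pi(Q),\chi'\rangle,\qquad\frac d{dt}\int_\R\zeta\varphi=\langle G_\eta(Q),\zeta\rangle,
\]
and the right-hand sides are continuous in time.
\end{lem}

Put $G^c(Q)=G(Q)-c\,(v,\eta)$. The travelling wave equation is $G^c(Q_c)=0$. The differential of $G^c$ at $Q_c$ is twice the Hessian of $E-cp$, namely the symmetric operator
\begin{equation}\label{eq:H}
\cH_c=\begin{pmatrix}-\partial_x\frac1{2\rho_c}\partial_x+V_c&-\frac c{\rho_c}\\[4pt]-\frac c{\rho_c}&2\rho_c\end{pmatrix},\qquad V_c=-f'(\rho_c)-\frac{\eta_c''}{2\rho_c^2}-\frac{(\eta_c')^2}{2\rho_c^3}.
\end{equation}
Translation invariance gives $\cH_cQ_c'=0$. We first prove the hydrodynamic version of Theorem~\ref{thm:main}, which comes with a space-time bound.

\begin{thm}\label{thm:hydro}
There is $c_1\in(c_0,c_s)$ such that, for every $c^*\in(c_1,c_s)$, one can find $\beta_*>0$ with the following property. Let $\psi_0\in\X$ have no zeros and satisfy $\|Q(0)-Q_{c^*}\|_{\Xhy}\leq\beta_*$. Then $\psi$ has no zeros for $t\geq0$, and there are $a,c\in C^1(\R_+,\R)$ such that $\eps(t)=Q(t,\cdot+a(t))-Q_{c(t)}$ satisfies
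\[
\int_0^\infty\!\!\int_\R e^{-|x|}\big((\eps_\eta')^2+|\eps|^2\big)\,dx\,dt<\infty .
\]
As $t\to+\infty$, $c(t)$ has a limit $c_\infty\in(c_1,c_s)$, and $Q(t,\cdot+a(t))\rightharpoonup Q_{c_\infty}$ in $\Xhy$.
\end{thm}

\subsection{Orbital stability and modulation}

Z.~Lin~\cite{Lin} showed that the condition $\frac d{dc}p(Q_c)<0$ implies orbital stability; see also~\cite{Chi13}. Under our hypotheses, the statement below is also the one-soliton case of the main theorem of~\cite{BerOrb}.

\begin{thm}[\cite{Lin,Chi13,BerOrb}]\label{thm:orbital}
Given $c^*\in(c_0,c_s)$ and $\alpha>0$, there is $\beta>0$ such that the following holds. If $\psi_0\in\X$ has no zeros and $\|Q(0)-Q_{c^*}\|_{\Xhy}\leq\beta$, then for all $t\geq0$ the function $\psi(t)$ has no zeros and $\inf_{a\in\R}\|Q(t,\cdot+a)-Q_{c^*}\|_{\Xhy}\leq\alpha$.
\end{thm}

We modulate in the usual way, taking both orthogonality conditions with respect to $[\cdot,\cdot]$.

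\begin{lem}\label{lem:mod}
Given $c^*\in(c_0,c_s)$ and $\alpha>0$, there is $\beta>0$ such that, if $\|Q(0)-Q_{c^*}\|_{\Xhy}\leq\beta$, one can write $Q(t,\cdot+a(t))=Q_{c(t)}+\eps(t)$ for all $t\geq0$, with $a,c\in C^1(\R_+,\R)$, $\|\eps(t)\|_{\Xhy}+|c(t)-c^*|\leq\alpha$ and
\begin{equation}\label{eq:orth}
[\eps,Q_c]=[\eps,Q_c']=0.
\end{equation}
\end{lem}

\begin{proof}
By parity, $[Q_c',Q_c]=[\partial_cQ_c,Q_c']=0$. By Theorem~\ref{thm:branch} and~\eqref{eq:profile},
\begin{equation}\label{eq:nondeg}
[\partial_cQ_c,Q_c]=2\frac d{dc}p(Q_c)<0,\qquad[Q_c',Q_c']=c\int_\R\frac{(\eta_c')^2}{\rho_c^2}>0.
\end{equation}
So the system~\eqref{eq:orth}, with $\eps=Q(\cdot+a)-Q_c$, has an invertible Jacobian in $(a,c)$ at $(Q,a,c)=(Q_{c^*},0,c^*)$. The implicit function theorem solves it near $Q_{c^*}$, hence near each translate of $Q_{c^*}$. These local solutions agree on a thin tube around the set of translates, because $\|Q_{c^*}(\cdot+a)-Q_{c^*}\|_{\Xhy}$ is small only for small $a$. Theorem~\ref{thm:orbital} keeps $Q(t)$ in as thin a tube as we wish. Finally, for $Q=Q(t)$ the system is $C^1$ in $(t,a,c)$ by Lemma~\ref{lem:laws}, so $a$ and $c$ are $C^1$.
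\end{proof}

\subsection{Scheme of the proof}

We now state two propositions and deduce both theorems from them. They are proved in Sections~\ref{sec:virial} and~\ref{sec:coercivity}.

\subsubsection{The virial functional}

The wave $Q_c$ has width $1/\lambda$ and height close to $\mu$, where
\[
\lambda=\tfrac12\sqrt{c_s^2-c^2},\qquad\mu=12\lambda^2/|k| .
\]
Increasing $c_0$, we assume that $\lambda\leq1$ and that the decay estimate of Lemma~\ref{lem:profile} holds on $(c_0,c_s)$. Our weight is
\begin{equation}\label{eq:weight}
\chi_c(x)=\Phi(\lambda x),\qquad\Phi(y)=\frac{\sinh y}{1+\lambda\cosh y},\qquad\Phi'(y)=\frac{\cosh y+\lambda}{(1+\lambda\cosh y)^2}.
\end{equation}
It is bounded for each $c$, and $(\Phi,\Phi')\to(\sinh,\cosh)$ locally uniformly as $c\to c_s$. Moreover
\begin{equation}\label{eq:Phi}
|\Phi''|\leq\Phi',\qquad|\Phi'''|\leq\Phi',\qquad2|\Phi|\leq1+\Phi^2\leq5\,\Phi'\cosh y .
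\end{equation}
The last bound is read from~\eqref{eq:weight}. The first two hold for $\tanh\frac y2$, and $2\lambda\Phi(y)=\tanh\frac{y+y_\lambda}2+\tanh\frac{y-y_\lambda}2$ with $\cosh y_\lambda=1/\lambda$.

The functional and the associated local norm are
\[
I(t)=\int_\R\chi_{c(t)}\,\eps_\eta(t)\,\eps_v(t),\qquad N_c(\eps)^2=\int_\R\chi_c'\big((\eps_\eta')^2+|\eps|^2\big).
\]
The main part of $\dot I$ will be the quadratic form
\begin{equation}\label{eq:B}
\cB_c(\eps)=\big\langle\cH_c\eps,(\chi_c\eps)'\big\rangle-\frac{\langle\cH_c\eps,Q_c''\rangle}{[Q_c',Q_c']}\,[\eps,\chi_cQ_c'].
\end{equation}
Its first term is defined for $\eps\in C_c^\infty$, and extends continuously to $\Xhy$ by the integration by parts~\eqref{eq:ibp}.

\begin{prop}\label{prop:virial}
In Lemma~\ref{lem:mod}, let $\alpha$ be small enough, and write $N=N_{c(t)}(\eps(t))$. Then $I$ is bounded and $C^1$, and
\begin{equation}\label{eq:virial}
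\dot I=\cB_c(\eps)+\cO(\alpha N^2),\qquad\dot c=\cO(N^2),\qquad\dot a-c=\cO(N),
\end{equation}
with constants depending only on $f$ and $c^*$. For every pair $Z\in C_c^\infty$, there is also a constant $C_Z$ such that
\begin{equation}\label{eq:tested}
\big|\langle G^c(Q_c+\eps),Z\rangle\big|+\Big|\frac d{dt}[\eps,Z]\Big|\leq C_ZN .
\end{equation}
\end{prop}

\subsubsection{Coercivity near the speed of sound}

\begin{prop}\label{prop:coercive}
There are $c_1\in(c_0,c_s)$ and $\kappa>0$ such that
\[
\cB_c(\eps)\geq\kappa\lambda^2N_c(\eps)^2
\]
for every $c\in(c_1,c_s)$ and every $\eps\in\Xhy$ satisfying~\eqref{eq:orth}.
\end{prop}

\begin{rem}
Here is the reason for the hyperbolic sine. As $c\to c_s$, the form $\cB_c$ turns into a virial form for the KdV soliton $\sech^2y$, with leading term $\int(e')^2\cosh y\,dy$. The substitution $\tanh y=-\cos\tau$ changes this term into $\int_0^\pi(\partial_\tau e)^2d\tau$. It also changes the two conditions~\eqref{eq:orth} into the vanishing of the first two sine coefficients of $e$.
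\end{rem}

\subsubsection{Convergence in the hydrodynamic variables}

\begin{proof}[Proof of Theorem~\ref{thm:hydro}]
Take $c_1$ from Proposition~\ref{prop:coercive} and $c^*\in(c_1,c_s)$. For $\alpha$ small enough, $[c^*-\alpha,c^*+\alpha]\subset(c_1,c_s)$, and the two propositions give $\dot I\geq\kappa_*N^2$ for some $\kappa_*>0$. Fix such an $\alpha$, and let $\beta_*$ be given by Lemma~\ref{lem:mod}. Since $I$ is bounded,
\begin{equation}\label{eq:spacetime}
\int_0^\infty N^2\,dt<\infty .
\end{equation}
This contains the stated bound, because $\chi_c'\geq\frac\lambda5e^{-|x|}$ by~\eqref{eq:Phi}. By~\eqref{eq:virial}, $\dot c$ is integrable, so $c(t)$ has a limit $c_\infty\in(c_1,c_s)$. For $Z\in C_c^\infty$, both $[\eps,Z]$ and its time derivative are bounded by a multiple of $N$. Thus $[\eps,Z]\in H^1(\R_+)$, and it tends to $0$. As $\eps(t)$ is bounded in $\Xhy$, we conclude that $\eps(t)\rightharpoonup0$.
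\end{proof}

\subsubsection{Convergence in the classical variables}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The solution is global by Theorem~\ref{thm:cauchy}. By Lemma~\ref{lem:topology}, the previous proof applies when $\delta_*$ is small. Fix an even $\zeta\in C_c^\infty(\R)$ of integral $1$, and let
\[
\vartheta(t)=\int_\R\zeta(x)\,\varphi(t,x+a(t))\,dx .
\]
Lemma~\ref{lem:laws} and Proposition~\ref{prop:virial} give
\begin{equation}\label{eq:phase}
\dot\vartheta=\langle G^c_\eta(Q_c+\eps),\zeta\rangle-(\dot a-c)\int_\R\zeta\,(v_c+\eps_v)=\cO(N).
\end{equation}
Since $v(t,\cdot+a(t))$ is bounded in $L^2$ and converges weakly to the even function $v_{c_\infty}$,
\[
\varphi(t,x+a(t))-\vartheta(t)=-\int_\R\zeta(s)\int_s^xv(t,r+a(t))\,dr\,ds\longrightarrow-\int_0^xv_{c_\infty}
\]
for every $x$. Also $\eta(t,x+a(t))\to\eta_{c_\infty}(x)$, by weak convergence in $H^1$. Hence $e^{-i\vartheta(t)}\psi(t,\cdot+a(t))\to\gu_{c_\infty}$ pointwise. The convergence is locally uniform, because $\partial_x\psi(t)$ is bounded in $L^2$.

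As in~\cite{BGS,Ber}, we finish by averaging the parameters in time. By~\eqref{eq:virial}, \eqref{eq:spacetime} and~\eqref{eq:phase}, the functions $\dot a-c$ and $\dot\vartheta$ lie in $L^2(\R_+)$. Therefore
\[
\sup_{0\leq s\leq1}\Big(|a(t+s)-a(t)-c_\infty s|+|\vartheta(t+s)-\vartheta(t)|\Big)\longrightarrow0 .
\]
Set $b(t)=\int_t^{t+1}a(s)\,ds-\frac{c_\infty}2$ and $\theta(t)=\int_t^{t+1}\vartheta(s)\,ds$. Then $\dot b\to c_\infty$, $\dot\theta\to0$, $b-a\to0$ and $\theta-\vartheta\to0$. In particular $\Psi(t)\to\gu_{c_\infty}$ locally uniformly. It follows that $\partial_x\Psi(t)$ and $1-|\Psi(t)|^2$ converge as distributions. Being bounded in $L^2$, they converge weakly in $L^2$.
\end{proof}

\section{Proof of the virial identity}\label{sec:virial}

We compute $\dot I$ from the conservation laws, as in the relative entropy method~\cite{Daf}. In this way no derivative of $\eps$ beyond the energy level appears. In this section, constants depend only on $f$ and $c^*$.

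\begin{proof}[Proof of Proposition~\ref{prop:virial}]
For $c$ near $c^*$, \eqref{eq:profile}, \eqref{eq:weight}, \eqref{eq:Phi} and Lemma~\ref{lem:profile} give
\begin{equation}\label{eq:bounds}
|\chi_c|+|\partial_c\chi_c|\lesssim1,\qquad|\chi_c''|+\sum_{j=0}^3|\partial_x^jQ_c|\lesssim\chi_c'\lesssim e^{-\lambda|x|}.
\end{equation}
In particular $|I|\lesssim\alpha^2$ and $N\lesssim\alpha$.

\medskip
\noindent\underline{Step 1. Expansion of the fluxes.}
Each of $G_\eta$, $G_v$ and $\Pi$ has the form $P+\widetilde P'$. Here $P$ and $\widetilde P$ are polynomials of degree at most two in $(\eta',v)$, whose coefficients are $C^3$ functions of $\eta<1$. As $\|\eps_\eta\|_{L^\infty}\leq\alpha$ is small, Taylor's formula for these coefficients gives, pointwise,
\begin{equation}\label{eq:taylor}
P(Q_c+\eps)=P_0+P_1(\eps)+P_2(\eps)+\cO\Big(|\eps_\eta|\big((\eps_\eta')^2+|\eps|^2\big)\Big),
\end{equation}
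and likewise for $\widetilde P$. Each $P_j$ is a homogeneous polynomial of degree $j$ in $(\eps_\eta,\eps_\eta',\eps_v)$ with bounded coefficients. Since $G^c(Q_c)=0$, it follows that
\begin{equation}\label{eq:linear}
\langle G^c(Q_c+\eps),Y\rangle=\langle\cH_c\eps,Y\rangle+\cO(N^2)=\cO(N)\qquad\text{whenever }|Y|+|Y'|\lesssim\chi_c' .
\end{equation}

\medskip
\noindent\underline{Step 2. The modulation equations.}
Let $m=\dot a-c$. For a fixed $Z\in H^2\times H^1$, Lemma~\ref{lem:laws} gives
\begin{equation}\label{eq:eps}
\frac d{dt}[\eps,Z]=\langle G^c(Q_c+\eps),Z'\rangle+m\big([Q_c',Z]-[\eps,Z']\big)-\dot c\,[\partial_cQ_c,Z].
\end{equation}
Differentiating~\eqref{eq:orth}, we therefore obtain
\begin{align*}
\dot c\,\big([\partial_cQ_c,Q_c]-[\eps,\partial_cQ_c]\big)&=\langle G^c(Q_c+\eps),Q_c'\rangle,\\
m\big([Q_c',Q_c']-[\eps,Q_c'']\big)&=-\langle G^c(Q_c+\eps),Q_c''\rangle-\dot c\,[\eps,\partial_cQ_c'].
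\end{align*}
By~\eqref{eq:nondeg}, \eqref{eq:linear} and $\cH_cQ_c'=0$, this yields
\begin{equation}\label{eq:m}
\dot c=\cO(N^2),\qquad m=-\frac{\langle\cH_c\eps,Q_c''\rangle}{[Q_c',Q_c']}+\cO(N^2)=\cO(N).
\end{equation}
Estimate~\eqref{eq:tested} now follows from~\eqref{eq:linear} and~\eqref{eq:eps}.

\medskip
\noindent\underline{Step 3. The derivative of $I$.}
Expanding the product $\eps_\eta\eps_v$, we write
\[
I=\int_\R\chi_c(\cdot-a)\,\eta v-\big[Q,(\chi_cQ_c)(\cdot-a)\big]+\int_\R\chi_c\eta_cv_c .
\]
By Lemma~\ref{lem:laws}, the right-hand side is a $C^1$ function of $(t,a,c)$. We compute its partial derivatives and translate by $a$. From now on $Q=(\eta,v)$ stands for $Q_c+\eps$. We find
\begin{align*}
\partial_tI&=\langle\Pi(Q),\chi_c'\rangle-\langle G(Q),(\chi_cQ_c)'\rangle,\\
\partial_aI&=-\int_\R\chi_c'\eta v+[Q,(\chi_cQ_c)']=[\eps,\chi_cQ_c']-\int_\R\chi_c'\eps_\eta\eps_v,\\
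\partial_cI&=\int_\R\partial_c\chi_c\,\eps_\eta\eps_v-[\eps,\chi_c\partial_cQ_c]=\cO(\alpha).
\end{align*}
Hence, by~\eqref{eq:m},
\begin{equation}\label{eq:Idot}
\dot I=\Gamma(\eps)-\frac{\langle\cH_c\eps,Q_c''\rangle}{[Q_c',Q_c']}[\eps,\chi_cQ_c']+\cO(\alpha N^2),
\end{equation}
where
\[
\Gamma(\eps):=\partial_tI+c\,\partial_aI=\langle\Pi(Q)-c\eta v,\chi_c'\rangle-\langle G^c(Q),(\chi_cQ_c)'\rangle .
\]
The last expression makes sense for every small $\eps\in\Xhy$. Its test functions and their derivatives are $\cO(\chi_c')$ by~\eqref{eq:bounds}. So~\eqref{eq:taylor} gives
\[
\Gamma(\eps)=\Gamma_0+\Gamma_1(\eps)+\Gamma_2(\eps)+\cO\big(\|\eps_\eta\|_{L^\infty}N_c(\eps)^2\big),
\]
with $\Gamma_j$ continuous on $\Xhy$ and homogeneous of degree $j$.

To identify these terms, take a small $\eps\in C_c^\infty$. By~\eqref{eq:algebra}, $(\Pi(Q)-c\eta v)'=Q\cdot G^c(Q)'$. Integrating by parts, we get
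\[
\Gamma(\eps)=-\int_\R\chi_c\,(Q-Q_c)\cdot G^c(Q)'=\big\langle G^c(Q_c+\eps),(\chi_c\eps)'\big\rangle .
\]
Replacing $\eps$ by $s\eps$ and letting $s\to0$ shows that $\Gamma_0=0$, $\Gamma_1(\eps)=0$ and $\Gamma_2(\eps)=\langle\cH_c\eps,(\chi_c\eps)'\rangle$. By density, this holds on $\Xhy$. Thus~\eqref{eq:Idot} is the first formula in~\eqref{eq:virial}.
\end{proof}

\section{Proof of the coercivity property}\label{sec:coercivity}

Let $S=\sech^2y$ and $T=\tanh y$, so that $T^2=1-S$, $S'=-2TS$ and $S''=4S-6S^2$. We begin with the inequality on which the proof rests.

\begin{lem}\label{lem:kdv}
Let $e\neq0$ satisfy $\int_\R\big((e')^2+e^2\big)\cosh y\,dy<\infty$ and $\int_\R eS=\int_\R eS'=0$. Then
\[
\cK(e):=\int_\R\Big((e')^2+(1-12S+8S^2)e^2\Big)\cosh y\,dy+60\Big(\int_\R eT^2S^2\Big)\Big(\int_\R eT^2\sech y\Big)>0 .
\]
\end{lem}

\begin{proof}
Set $T=-\cos\tau$ with $\tau\in(0,\pi)$, so that $\sech y=\sin\tau$ and $d\tau=\sin\tau\,dy$. As a function of $\tau$, $e$ belongs to $H^1_0(0,\pi)$, and
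\begin{multline*}
\cK(e)=\int_0^\pi\Big((\partial_\tau e)^2+\Big(\frac1{\sin^2\tau}+8\sin^2\tau-12\Big)e^2\Big)d\tau\\
+60\Big(\int_0^\pi e\cos^2\tau\sin^3\tau\,d\tau\Big)\Big(\int_0^\pi e\cos^2\tau\,d\tau\Big).
\end{multline*}
The two constraints say that $e$ is orthogonal to $\sin\tau$ and $\sin2\tau$. Hence $e=\sum_{j\geq3}s_j\sin j\tau$. The potential is at least $4\sqrt2-12>-7$, so the first integral is at least $\frac\pi2\sum(j^2-7)s_j^2$.

It remains to bound the product. Put $X=s_3-s_5$ and $D=\big(\sum_{j\geq5}s_j^2\big)^{1/2}$. From $16\cos^2\tau\sin^3\tau=2\sin\tau+\sin3\tau-\sin5\tau$, we get
\[
60\int_0^\pi e\cos^2\tau\sin^3\tau\,d\tau=\frac\pi2\cdot\frac{15}4X .
\]
Next, $\int_0^\pi\cos^2\tau\sin3\tau\,d\tau=\frac{14}{15}$, $\int_0^\pi\cos^2\tau\sin4\tau\,d\tau=0$ and $\int_0^\pi\cos^4\tau\,d\tau=\frac{3\pi}8$. Applying the Cauchy--Schwarz inequality to the modes $j\geq5$, we obtain
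\[
\int_0^\pi e\cos^2\tau\,d\tau=\frac{14}{15}X+r,\qquad|r|\leq\Big(\frac{14}{15}+\frac{\sqrt3\,\pi}4\Big)D\leq3D .
\]
Finally $\frac{15}4X\big(\frac{14}{15}X+r\big)\geq-\frac{225}{224}r^2\geq-10D^2$. Therefore
\[
\frac2\pi\cK(e)\geq\sum_{j\geq3}(j^2-7)s_j^2-10\sum_{j\geq5}s_j^2\geq2\sum_{j\geq3}s_j^2>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coercive}]
In this proof, constants do not depend on $c$.

\medskip
\noindent\underline{Step 1. Rescaling.}
Let $y=\lambda x$. We represent $\eps$ by the pair $u=(e,z)\in H^1\times L^2$ defined by
\[
\eps_\eta(x)=e(y),\qquad\eps_v(x)=\tfrac12\big(c\,e(y)+\lambda z(y)\big).
\]
Write $\eta_c(x)=\mu R(y)$ and $\gamma=(1-\mu R)^{-1}$. By~\eqref{eq:profile}, the wave $Q_c$ is represented by $\mu q$, where
\[
q=\Big(R,\frac{c\mu}\lambda\gamma R^2\Big).
\]
Substituting in~\eqref{eq:H} and in the definition of $[\cdot,\cdot]$, we find $\langle\cH_c\eps,\tilde\eps\rangle=\frac\lambda2h(u,\tilde u)$ and $[\eps,\tilde\eps]=\frac c\lambda\sigma(u,\tilde u)$, where
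\[
h(u,\tilde u)=\int_\R\big(\gamma e'\tilde e'+Mu\cdot\tilde u\big)dy,\qquad\sigma(u,\tilde u)=\int_\R\Big(e\tilde e+\frac\lambda{2c}(e\tilde z+z\tilde e)\Big)dy .
\]
The symmetric matrix $M$ has entries
\[
M_{11}=\frac{g(\mu R)}{\lambda^2}-\mu\gamma^2R''-\mu^2\gamma^3(R')^2,\qquad M_{12}=\frac c\lambda\Big(\frac1\gamma-\gamma\Big),\qquad M_{22}=\frac1\gamma,
\]
with $g(s)=-2f'(1-s)+c^2(1-s)-\frac{2c^2}{1-s}$. Thus $\cB_c(\eps)=\frac{\lambda^2}4\gb(u)$, where
\[
\gb(u)=2h\big(u,(\Phi u)'\big)-\frac{2\,h(u,q'')\,\sigma(u,\Phi q')}{\sigma(q',q')} .
\]
An integration by parts gives
\begin{equation}\label{eq:ibp}
2h\big(u,(\Phi u)'\big)=\int_\R\Big((3\gamma\Phi'-\gamma'\Phi)(e')^2-(\gamma\Phi'')'e^2+(\Phi'M-\Phi M')u\cdot u\Big).
\end{equation}
The conditions~\eqref{eq:orth} become $\sigma(u,q)=\sigma(u,q')=0$. Moreover $N_c(\eps)\leq C\|u\|_\Phi$, where
\[
\|u\|_\Phi^2=\int_\R\Phi'\big((e')^2+e^2+z^2\big).
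\]
It therefore suffices to bound $\gb(u)/\|u\|_\Phi^2$ from below by a positive constant, under these conditions, for all $c$ near $c_s$.

\medskip
\noindent\underline{Step 2. The coefficients as $c\to c_s$.}
Call a function \emph{negligible} if its product with $\cosh y$ tends to $0$ uniformly on $\R$ as $c\to c_s$. We have $g(0)=4\lambda^2$ and $g'(0)=2f''(1)-3c^2=k+12\lambda^2$, and $g''$ is bounded near $0$. Since $\mu k=-12\lambda^2$,
\[
\lambda^{-2}g(\mu R)=4-12R+\cO(\lambda^2R),\qquad\big(\lambda^{-2}g(\mu R)\big)'=-12R'+\cO(\lambda^2|R'|).
\]
Together with Lemma~\ref{lem:profile} and $\mu/\lambda\to0$, this shows that
\begin{equation}\label{eq:negligible}
\gamma-1,\qquad M-\begin{pmatrix}4-12S&0\\0&1\end{pmatrix},\qquad q-(S,0)
\end{equation}
are negligible. So are their first derivatives, and the second and third derivatives of $q-(S,0)$.

We replace $\gamma$ and $M$ by their limits in~\eqref{eq:ibp}. By~\eqref{eq:Phi}, the error is $o(1)\|u\|_\Phi^2$. Since $4\Phi'-\Phi'''\geq3\Phi'$, we obtain
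\begin{equation}\label{eq:lower}
2h\big(u,(\Phi u)'\big)\geq(1-o(1))\|u\|_\Phi^2+2\int_\R\Phi'\big((e')^2+e^2\big)-12\int_\R(\Phi'S-\Phi S')e^2 .
\end{equation}

\medskip
\noindent\underline{Step 3. Conclusion.}
Suppose that the lower bound fails. Then there are $c_n\to c_s$ and $u_n=(e_n,z_n)$ such that
\[
\|u_n\|_\Phi=1,\qquad\sigma(u_n,q)=\sigma(u_n,q')=0,\qquad\gb(u_n)\leq\tfrac1n,
\]
all coefficients being taken at $c=c_n$. Along a subsequence, $e_n$ converges to some $e$, weakly in $H^1_{\rm loc}$ and locally uniformly. By lower semicontinuity,
\begin{equation}\label{eq:A}
A:=\int_\R\big((e')^2+e^2\big)\cosh y\leq\liminf_{n\to\infty}\int_\R\Phi'\big((e_n')^2+e_n^2\big)\leq1 .
\end{equation}

The remaining terms have uniformly small tails. Indeed, \eqref{eq:Phi} gives $|\Phi'S-\Phi S'|\leq6\Phi'\sech y$, so that
\begin{equation}\label{eq:potential}
\int_\R(\Phi'S-\Phi S')e_n^2\longrightarrow\int_\R(3S-2S^2)e^2\cosh y .
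\end{equation}
Similarly, \eqref{eq:Phi} and the Cauchy--Schwarz inequality give, for all $L\geq0$,
\[
\int_{|y|\geq L}(1+|\Phi|)\big(|e_n'|+|u_n|\big)\sech y\leq C\Big(\int_{|y|\geq L}\sech y\Big)^{1/2}.
\]
This bound and~\eqref{eq:negligible} let us pass to the limit in the linear forms, where every term containing $z_n$ tends to $0$. The constraints give $\int eS=\int eS'=0$. Differentiating $S''=4S-6S^2$ twice gives $-S''''+(4-12S)S''=12(S')^2$, whence
\begin{gather*}
h(u_n,q'')\longrightarrow\int_\R\big(e'S'''+(4-12S)eS''\big)=48\int_\R eT^2S^2,\\
\sigma(u_n,\Phi q')\longrightarrow\int_\R eS'\sinh y=-2\int_\R eT^2\sech y,\qquad\sigma(q',q')\longrightarrow\int_\R(S')^2=\frac{16}{15}.
\end{gather*}
Combining these limits with~\eqref{eq:lower}, \eqref{eq:A} and~\eqref{eq:potential}, we arrive at
\begin{align*}
0&\geq1+2A-12\int_\R(3S-2S^2)e^2\cosh y+180\Big(\int_\R eT^2S^2\Big)\Big(\int_\R eT^2\sech y\Big)\\
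&=(1-A)+3\,\cK(e).
\end{align*}
If $e\neq0$, the right-hand side is positive by Lemma~\ref{lem:kdv} and~\eqref{eq:A}. If $e=0$, it equals $1$. Both cases are contradictory, and the proposition follows.
\end{proof}

\appendix

\section{From the classical to the hydrodynamic variables}\label{app:hydro}

\begin{lem}\label{lem:topology}
Let $\psi\in\X$ have no zeros, and let $d(\psi_n,\psi)\to0$. Then $\psi_n$ has no zeros for large $n$, and its hydrodynamic variables converge in $\Xhy$ to those of $\psi$.
\end{lem}

\begin{proof}
We have $|\psi_n-\psi|(x)\leq(1+|x|^{1/2})\,d(\psi_n,\psi)$, so $\psi_n\to\psi$ pointwise. By (H1), $\eta=1-|\psi|^2$ lies in $L^2$, and $\eta_n\to\eta$ in $L^2$. Since $|1-|\psi_n||\leq|\eta_n|$ and $||\psi_n|'|\leq|\psi_n'|$, the sequence $1-|\psi_n|$ is bounded in $H^1$. So $\psi_n$ is bounded in $L^\infty$, and dominated convergence gives
\[
\overline{\psi_n}\psi_n'-\overline\psi\psi'=\overline{\psi_n}(\psi_n'-\psi')+(\overline{\psi_n}-\overline\psi)\psi'\longrightarrow0\quad\text{in }L^2 .
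\]
Now $\overline\psi\psi'=-\frac12\eta'-i\rho v$. The real parts give $\eta_n\to\eta$ in $H^1$, hence uniformly. As $\inf\rho>0$, the functions $\rho_n$ are bounded away from zero for large $n$. The imaginary parts then give $v_n\to v$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:laws}]
By Theorem~\ref{thm:cauchy}, $t\mapsto\psi(t)$ is continuous for $d$. Hence $Q\in C^0(\R_+,\Xhy)$ by Lemma~\ref{lem:topology}.

Let $\psi_n$ be a mollification of $\psi$ in $x$, and fix $L>0$. Then $\psi_n\to\psi$ in $C^0([0,L],H^1(-L,L))$. For large $n$, the function $\psi_n$ has no zeros on $[0,L]\times[-L,L]$, and it is a classical solution there of
\[
i\partial_t\psi_n+\partial_x^2\psi_n+\psi_nf(|\psi_n|^2)=r_n\psi_n .
\]
The right-hand side is the difference between $\psi_nf(|\psi_n|^2)$ and the mollification of $\psi f(|\psi|^2)$. So $r_n\to0$ in $C^0([0,L],H^1(-L,L))$. Separating modulus and phase, and using~\eqref{eq:algebra}, we get
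\begin{gather*}
\partial_t\eta_n=-G_v(Q_n)'-2\rho_n\operatorname{Im}r_n,\qquad\partial_t\varphi_n=G_\eta(Q_n)-\operatorname{Re}r_n,\\
\partial_t(\eta_nv_n)=-\Pi(Q_n)'-2\rho_nv_n\operatorname{Im}r_n+\eta_n\operatorname{Re}r_n' .
\end{gather*}
Every term passes to the limit in the sense of distributions. This gives $\partial_t\eta=-G_v(Q)'$, $\partial_t\varphi=G_\eta(Q)$ and $\partial_t(\eta v)=-\Pi(Q)'$, hence also $\partial_tv=-G_\eta(Q)'$.

Finally, $G(Q)$ is continuous in time with values in $H^{-1}\times L^2$, and $\Pi(Q)=P+\widetilde P'$ with $P,\widetilde P\in C^0(\R_+,L^1)$. The identities therefore extend to the stated test functions by approximation.
\end{proof}

\section{The travelling waves in the transonic limit}

The convergence of the rescaled waves to the KdV soliton is known~\cite{Chi12}. We include a proof of the weighted form used above.

\begin{lem}\label{lem:profile}
Write $\eta_c(x)=\mu R(\lambda x)$. For $c$ close to $c_s$ and $0\leq j\leq3$, we have $|R^{(j)}(y)|\leq Ce^{-3|y|/2}$, with $C$ independent of $c$. Moreover
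\[
\sup_{y\in\R}\,\big|R^{(j)}(y)-S^{(j)}(y)\big|\cosh y\longrightarrow0\qquad\text{as }c\to c_s .
\]
\end{lem}

\begin{proof}
By~\eqref{eq:profile}, $(R')^2=w(R)$ and $R''=\frac12w'(R)$, where $w(r)=(\mu\lambda)^{-2}W_c(\mu r)$. Taylor's formula gives $W_c(s)=4\lambda^2s^2+\frac k3s^3+\cO(s^4)$, with a $C^4$ remainder independent of $c$. Hence
\[
w(r)=4r^2(1-r)+\cO(\lambda^2r^4)\qquad\text{on }[0,2],
\]
and this expansion can be differentiated twice. For small $\lambda$, the function $w$ thus has a single zero $r_c$ in $(0,2]$. It changes sign there, and $r_c\to1$.

By uniqueness for the differential equation, $R$ has no zeros. Since $R'(0)=0$, and $W_c(s)>0$ for $s<0$ by (H1), $R$ is positive. It tends to $0$ at infinity and $w\geq0$ on its range, so $R\leq r_c=R(0)$. A second critical point would make $R$ periodic, so $R$ decreases on $\R_+$.

Continuous dependence for $R''=\frac12w'(R)$ now gives $R\to S$ in $C^3_{\rm loc}$. Fix $y_0>0$ with $S(y_0)<\frac14$. For small $\lambda$ and $y\geq y_0$, we have $R\leq\frac14$, hence $R'=-\sqrt{w(R)}\leq-\frac32R$. The differential equations also give $|R^{(j)}|\leq CR$ for $j\leq3$. This proves the decay estimate. Together with the local convergence, it yields the weighted convergence.
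\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} J.~Berthoumieu, \emph{Asymptotic stability of travelling waves for general nonlinear Schr\"odinger equations with non-zero condition at infinity}, arXiv:2504.03547 (2025).

\bibitem{BerOrb} J.~Berthoumieu, \emph{Orbital stability of a chain of dark solitons for general nonintegrable Schr\"odinger equations with non-zero condition at infinity}, Nonlinearity 38 (2025); arXiv:2409.04277.

\bibitem{BGS} F.~B\'ethuel, P.~Gravejat and D.~Smets, \emph{Asymptotic stability in the energy space for dark solitons of the Gross--Pitaevskii equation}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015), 1327--1381.

\bibitem{Chi12} D.~Chiron, \emph{Travelling waves for the nonlinear Schr\"odinger equation with general nonlinearity in dimension one}, Nonlinearity 25 (2012), 813--850.

\bibitem{Chi13} D.~Chiron, \emph{Stability and instability for subsonic traveling waves of the nonlinear Schr\"odinger equation in dimension one}, Anal. PDE 6 (2013), 1327--1420.

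\bibitem{CR} D.~Chiron and F.~Rousset, \emph{The KdV/KP-I limit of the nonlinear Schr\"odinger equation}, SIAM J. Math. Anal. 42 (2010), 64--96.

\bibitem{Daf} C.~M.~Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Ration. Mech. Anal. 70 (1979), 167--179.

\bibitem{Gallo} C.~Gallo, \emph{The Cauchy problem for defocusing nonlinear Schr\"odinger equations with non-vanishing initial data at infinity}, Comm. Partial Differential Equations 33 (2008), 729--771.

\bibitem{HM} J.~Holmer and N.~Malik, \emph{Direct virial estimates and asymptotic stability of gray solitons}, arXiv:2611.40174 (2026).

\bibitem{KM} M.~Kowalczyk and Y.~Martel, work of 2025 on the Liouville theorem for the Gross--Pitaevskii equation, cited here from the account in~\cite[Section~1.1]{HM}.

\bibitem{KMM} M.~Kowalczyk, Y.~Martel and C.~Mu\~noz, \emph{Soliton dynamics for the 1D NLKG equation with symmetry and in the absence of internal modes}, J. Eur. Math. Soc. 24 (2022), 2133--2167.

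\bibitem{Mar} Y.~Martel, \emph{Linear problems related to asymptotic stability of solitons of the generalized KdV equations}, SIAM J. Math. Anal. 38 (2006), 759--781.

\bibitem{MM01} Y.~Martel and F.~Merle, \emph{Asymptotic stability of solitons for subcritical generalized KdV equations}, Arch. Ration. Mech. Anal. 157 (2001), 219--254.

\bibitem{MM05} Y.~Martel and F.~Merle, \emph{Asymptotic stability of solitons of the subcritical gKdV equations revisited}, Nonlinearity 18 (2005), 55--80.

\bibitem{MW} J.~R.~Miller and M.~I.~Weinstein, \emph{Asymptotic stability of solitary waves for the regularized long-wave equation}, Comm. Pure Appl. Math. 49 (1996), 399--441.

\bibitem{PW} R.~L.~Pego and M.~I.~Weinstein, \emph{Asymptotic stability of solitary waves}, Comm. Math. Phys. 164 (1994), 305--349.

\end{thebibliography}

\end{document}
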